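\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\RP}{\mathbf{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\hR}{\widehat{\mathbf{R}}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Jordan domains without point selections]{Jordan domains without\\ continuous point selections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that an interior point cannot be selected continuously from Jordan domains, or topological balls, in $\R^n$ when $n\geq 4$. No symmetry is required of the selection, and it fails to exist already on a compact family of uniformly bi-Lipschitz balls. Since a selection exists for $n\leq 3$, this settles Calabi's problem in all dimensions, and answers a question of Belegradek and Ghomi. For $n\geq 23$ we prove that no point at all can be selected continuously, even if it may lie on the boundary. The obstructions come from the loop space homology of a family of braids, and from complex $K$-theory.
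\end{abstract}

\maketitle

\section{Introduction}

Can a point be chosen inside every topological ball in $\R^n$ so that it varies continuously with the ball? For $n=2$ this question is due to Calabi, and Belegradek and Ghomi \cite{BG23} answered it affirmatively by means of conformal mappings. They had earlier found such a choice in all dimensions for $\C^1$ balls with their $\C^1$-topology, and asked whether that result survives in the $\C^0$ category \cite[Sec.~1]{BG20}. We show that it does not, and determine the dimension where it breaks down.

Let $M$ be a Riemannian $n$-manifold and $B^n\subset\R^n$ be the closed unit ball. A \emph{Jordan domain} in $M$ is the image of an injective continuous map $B^n\to M$, called a parametrization. These domains form a metric space $\D(M)$, where the distance between two domains is the infimum of the uniform distances between their parametrizations. A \emph{selection} on $\F\subset\D(M)$ is a continuous map $c\colon\F\to M$ with $c(D)\in D$ for all $D\in\F$. It is a \emph{center} if $c(D)$ always lies in the interior $\inte(D)$. Our main result is:

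\begin{thm}\label{thm:center}
$\D(\R^n)$ admits a center if and only if $n\leq 3$. Furthermore, for each $n\geq 4$ there are a constant $L$ and a compact set $\F\subset\D(\R^n)$, consisting of domains with $L$-bi-Lipschitz parametrizations, which admits no center.
\end{thm}

So the failure is not caused by wild boundaries or degenerating domains. Nor is it caused by symmetry. The examples in \cite{BG20} with no \emph{isometrically equivariant} center come from fixed point free actions on smooth disks of dimension at least $6$, and that obstruction disappears once equivariance is dropped. Theorem \ref{thm:center} rules out every continuous choice. One might still hope to select a point if the boundary is allowed, but in high dimensions this is impossible as well:

\begin{thm}\label{thm:selection}
$\D(\R^n)$ admits no selection when $n\geq 23$.
\end{thm}

By passing to a chart, both nonexistence results hold in every $n$-manifold. In Section \ref{sec:blowup} we reduce them to finding families of domains, each containing a sphere, such that the spheres cannot be contracted in a way which is continuous over the family. In Section \ref{sec:braid} we obtain such a family in $\R^4$, parametrized by an infinite torus, by braiding the strands of a Cantor set at all scales. In Section \ref{sec:tubes} we construct a family in $\R^{22}$ whose spheres cannot be contracted even in the closed domains. Finally in Section \ref{sec:low} we give a short construction of a center for $n=3$, which shows that Theorem \ref{thm:center} is sharp.

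Point selection goes back to Whitney \cite{whitney}, who treated curves; see also Pixley \cite{pixley76}. Brodsky, Chigogidze and \v{S}\v{c}epin \cite{BCS} obtained local selections for families of $2$- and $3$-manifolds, and Section \ref{sec:low} borrows their idea of using asphericity. By the theorems of Michael \cite{michael} and Uspenskij \cite{uspenskij}, every finite dimensional subset of $\D(\R^n)$ admits a center, so our families have to be infinite dimensional. General selection theorems are known to fail over such spaces \cite{pixley74,uspenskij}. The new feature here is that the values are balls in a fixed Euclidean space which vary continuously. The construction in Section \ref{sec:braid} is a parametrized analogue of Alexander's horned sphere \cite{alexander}, with commutators in loop space homology replacing those in the fundamental group. Its basic move, spinning one strand about another, is familiar from the study of configuration spaces \cite{cohen-gitler} and of diffeomorphisms of $4$-manifolds \cite{budney-gabai}. The parameter space in Section \ref{sec:tubes} is modeled on the examples of Kahn \cite{kahn} and Taylor \cite{taylor}.

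\begin{note}
In \cite{BG23} the Riemann mapping theorem provides parametrizations which depend continuously on the domain, at least locally. These make the projection $\{(D,p)\mid p\in\inte(D)\}\to\D(M)$ locally trivial, and a center then exists by \cite[Thm.~9]{palais66}. Thus Theorem \ref{thm:center} shows that there is no substitute for this argument when $n\geq 4$. Similarly, by Theorem \ref{thm:selection}, the continuous choice of retractions $\R^2\to D$ in \cite[Lem.~5.1]{BG23} has no analogue for $n\geq 23$. Since $\F$ is compact, Theorem \ref{thm:center} also holds when $\F$ is given the Hausdorff distance. We do not know whether $\D(\R^n)$ admits a selection for $4\leq n\leq 22$.
\end{note}

\section{Blow-ups}\label{sec:blowup}

We begin by showing that selections can be used to contract spheres. Identify $\S^n$ with $\R^n\cup\{\infty\}$, let $\R^n_+:=\R^{n-1}\times[0,\infty)$, and set $\hR^n_+:=\R^n_+\cup\{\infty\}$. For $q\in\partial\R^n_+$, let $Q_r(q)\subset\R^n_+$ be the closed half-ball of radius $r$ centered at $q$, and write $Q_r:=Q_r(0)$. We will use the fact that a compact subset of $\inte(D)$ lies in the interior of all domains near $D$. This holds because the winding number of $\partial D$ about an interior point is stable.

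Suppose that $E_x$, $x\in X$, is a family of sets, and $\mu$ is a continuous map on $X\times\S^k$ with $\mu(x,z)\in E_x$. We say that $\mu$ can be \emph{filled in} $E_x$ if it extends to a continuous map $F$ on $X\times B^{k+1}$ with $F(x,z)\in E_x$ for all $x$ and $z$.

Now let $X$ be a compact metric space, and $E_x\subset\hR^n_+$, $x\in X$, be a continuous family in $\D(\S^n)$. Assume that $q\colon X\times\S^k\to\partial\R^n_+$ is continuous and, for some $r>0$,
\begin{equation}\label{eq:flat}
Q_r\big(q(x,z)\big)\subset E_x\qquad\text{for all }x\text{ and }z.
\end{equation}
Let $\sigma$ be a M\"obius transformation with $\sigma(\hR^n_+)=B^n$, and $A_{q,\lambda}(p):=q+(p-q)/\lambda$. Set
$$
D_{x,z,\lambda}:=\sigma\big(A_{q(x,z),\lambda}(E_x)\big)\quad\text{for }0<\lambda\leq 1,\qquad D_{x,z,0}:=B^n,
$$
and let $\F\subset\D(\R^n)$ be the collection of all these domains.

\begin{prop}\label{prop:blowup}
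$\F$ is compact. Furthermore:
\begin{enumerate}
\item[(i)] If $\F$ admits a center, then $\mu:=q+(0,\dots,0,r/2)$ can be filled in $\inte(E_x)$.
\item[(ii)] If $\F$ admits a selection $c$ with $c(B^n)\neq\sigma(\infty)$, then $q$ can be filled in $E_x$.
\item[(iii)] If $E_x=\Psi_x(\hR^n_+)$, where $\Psi_x$ are uniformly bi-Lipschitz homeomorphisms of $\R^n$ which fix the points $q(x,z)$, then the domains in $\F$ have uniformly bi-Lipschitz parametrizations.
\end{enumerate}
\end{prop}

The proof rests on the following consequence of the generalized Schoenflies theorem \cite{brown60}. By an $n$-disk we mean a space homeomorphic to $B^n$.

\begin{lem}\label{lem:extend}
Let $E$ be an $n$-disk, and $e\colon Q_2\to E$ be an embedding which maps the interior of $Q_2$, relative to $\R^n_+$, onto an open subset of $E$. Then $e|_{Q_1}$ extends to a homeomorphism $\hR^n_+\to E$.
\end{lem}
\begin{proof}
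Let $\Sigma_0$ and $\Sigma_1$ be the flat and curved faces of $Q_1$. The boundary of $e(\Sigma_0)$ is bicollared in $\partial E$. So, by the Schoenflies theorem, $(E,e(\Sigma_0))$ is homeomorphic to the pair formed by $B^n$ and a hemisphere of $\partial B^n$. Pushing $\Sigma_0$ across $Q_1$, within $Q_2$, gives a homeomorphism from this pair to $(\ol{E\setminus e(Q_1)},e(\Sigma_1))$. The same applies to $(\ol{\hR^n_+\setminus Q_1},\Sigma_1)$. Any homeomorphism of a hemisphere extends over $\partial B^n$ by reflection, and then over $B^n$ by coning. Hence $e|_{\Sigma_1}$ extends to a homeomorphism between the closures of the two complements.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:blowup}]
Write $q=q(x,z)$ and $A=A_{q,\lambda}$. By \eqref{eq:flat} and Lemma \ref{lem:extend}, there is a homeomorphism $\hR^n_+\to E_x$ which fixes $Q_{r/2}(q)$ pointwise. Conjugating it by $A$ yields a homeomorphism $\hR^n_+\to A(E_x)$ which fixes $Q_{r/(2\lambda)}(q)$, and maps the rest of $\hR^n_+$ into itself. As $\lambda\to0$ this remainder shrinks to $\infty$. So $D_{x,z,\lambda}\to B^n$ uniformly in $x$ and $z$. Thus $D_{x,z,\lambda}$ is continuous on $X\times\S^k\times[0,1]$, and $\F$ is compact.

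Let $c$ be a selection on $\F$ with $c(B^n)\neq\sigma(\infty)$, a condition which every center satisfies. For $0<\lambda\leq 1$ set
$$
F(x,z,\lambda):=A^{-1}\sigma^{-1}\big(c(D_{x,z,\lambda})\big)\;\in\;E_x.
$$
Then $F(x,z,1)$ does not depend on $z$. As $\lambda\to 0$, the points $\sigma^{-1}(c(D_{x,z,\lambda}))$ converge uniformly to a point of $\R^n$, so $F(x,z,\lambda)\to q(x,z)$ uniformly. This proves (ii). If $c$ is a center, then $F(x,z,\lambda)\in\inte(E_x)$. For a small $\lambda_0>0$, the point $F(x,z,\lambda_0)$ lies in $\inte(Q_r(q))$, which is a convex subset of $\inte(E_x)$ containing $\mu(x,z)$. Joining these two points by a line segment yields (i).

Finally, in (iii), the maps $A\Psi_xA^{-1}$ have the same bi-Lipschitz constants as $\Psi_x$, and each fixes a point $q$ in a given bounded set. So they are uniformly bi-Lipschitz for the chordal metric $|p-p'|/\sqrt{(1+|p|^2)(1+|p'|^2)}$ as well. Their conjugates by $\sigma$ are the desired parametrizations.
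\end{proof}

\section{Braided Domains}\label{sec:braid}

Here we prove the nonexistence part of Theorem \ref{thm:center}. Let $V$ be the set of finite words in the letters $0$ and $1$, including the empty word, and $|v|$ be the length of $v\in V$. Let $\S^1:=[0,1]/\{0,1\}$, and $T^V:=(\S^1)^V$ be the infinite torus.

\begin{prop}\label{prop:braid}
There are a continuous family of Jordan domains $E_x\subset\hR^4_+$, $x\in T^V$, a map $q\colon\S^2\to\partial\R^4_+$, and $r>0$, which satisfy \eqref{eq:flat} and the hypothesis of Proposition \ref{prop:blowup}(iii), such that $\mu:=q+(0,0,0,r/2)$ cannot be filled in $\inte(E_x)$.
\end{prop}

By Proposition \ref{prop:blowup}, this yields the family $\F$ of Theorem \ref{thm:center} for $n=4$. For $n>4$ we take the domains $D\times B^{n-4}$ with $D\in\F$, since a center for these would project to a center on $\F$.

We start with a single domain. Write points of $\R^4$ as $(y,t)\in\R^3\times\R$. Let
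$$
e_0(y):=\frac{y}{10}-\Big(\frac12,0,0\Big),\qquad e_1(y):=\frac{y}{10}+\Big(\frac12,0,0\Big).
$$
For $w=i_1\dots i_j\in V$, set $e_w:=e_{i_1}\circ\dots\circ e_{i_j}$ and $B_w:=e_w(B^3)$, and let $o_w$ be the center of $B_w$. The radius of $B_w$ is $10^{-|w|}$, and $B_{w0}$, $B_{w1}$ are disjoint balls in $e_w(0.6\,B^3)$. Let $C:=\bigcap_j\bigcup_{|w|=j}B_w$ be the resulting Cantor set, and
$$
g(y):=\max\big\{0,\,1-200\dist(y,C)\big\},\qquad E:=\{(y,t)\mid t\geq g(y)\}\cup\{\infty\}.
$$
Then $E=\Gamma(\hR^4_+)$ for the bi-Lipschitz map $\Gamma(y,t):=(y,t+g(y))$. Consider the disjoint intervals $I_j:=[1-10^{-j}/2,\,1-10^{-j}/4]$, $j\geq 0$. If $t\in I_j$ and $t\leq g(y)$, then $\dist(y,C)\leq 10^{-(j+2)}/4$. Hence
\begin{equation}\label{eq:strands}
(\R^3\times I_j)\setminus E\;\subset\;\bigcup_{|w|=j+2}B_w\times I_j.
\end{equation}
So at these heights the complement of $E$ is confined to $2^{j+2}$ vertical strands. For each word $v$ of length $j$, we will spin the strand $v00$ about the strand $v10$.

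First let $v$ be empty. The centers of $B_{00}$, $B_{01}$, $B_{10}$, $B_{11}$ are at least $0.1$ apart. So there is a smooth map
$$
\gamma\colon\S^1\times\R\to\big\{y\;\big|\;|y|<0.9,\ |y-o_w|>0.04\text{ for }w=01,10,11\big\},
$$
equal to $o_{00}$ when $\theta=0$ or $t\notin I_0$, such that the sphere swept out by $\gamma(\theta,t)$ has degree $1$ about $o_{10}$, and degree $0$ about $o_{01}$ and $o_{11}$. Let $\chi\colon\R^3\to[0,1]$ be a smooth function which equals $1$ for $|y|\leq0.01$ and vanishes for $|y|\geq 0.02$. Define diffeomorphisms $\phi_{\theta,t}$ and $\psi_{\theta,t}$ of $\R^3$, for $\theta\in[0,1]$ and $t\in\R$, by
\begin{align*}
\partial_\theta\phi_{\theta,t}&=\chi\big(\phi_{\theta,t}-\gamma(\theta,t)\big)\,\partial_\theta\gamma(\theta,t), & \phi_{0,t}&=\mathrm{id},\\
\partial_t\psi_{\theta,t}&=\chi\big(\psi_{\theta,t}-\gamma(\theta,t)\big)\,\partial_t\gamma(\theta,t), & \psi_{\theta,0}&=\mathrm{id}.
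\end{align*}
Both translate $B_{00}$ by $\gamma(\theta,t)-o_{00}$, and both fix $B_{01}$, $B_{10}$, $B_{11}$, and the complement of $B^3$ pointwise. We will use $\phi$ to construct the domains, and $\psi$ to compute the obstruction.

Note that $\phi_{\theta,t}=\mathrm{id}$ for $t\notin I_0$. So $\Phi_\theta(y,t):=(\phi_{\theta,t}(y),t)$ is a diffeomorphism of $\R^4$ supported in $B^3\times I_0$. The similarities
$$
s_v(y,t):=\big(e_v(y),\,1+10^{-|v|}(t-1)\big)
$$
carry $B^3\times I_0$ onto the disjoint sets $O_v:=B_v\times I_{|v|}$. For $x\in[0,1]^V$, let $\Phi_x$ equal $s_v\Phi_{x_v}s_v^{-1}$ on each $O_v$, and be the identity elsewhere. Set
\begin{gather*}
\Psi_x:=\Phi_x\circ\Gamma,\qquad E_x:=\Psi_x(\hR^4_+)=\Phi_x(E),\\
q(z):=(e_0(z),0),\qquad r:=0.02.
\end{gather*}

\begin{lem}\label{lem:family}
The maps $\Psi_x$ are uniformly bi-Lipschitz homeomorphisms of $\R^4$, which fix $Q_r(q(z))$ pointwise for all $z\in\S^2$. The domain $E_x$ lies in $\hR^4_+$, and depends only on the image of $x$ in $T^V$. This dependence is continuous.
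\end{lem}
\begin{proof}
The diameters of $O_v$ tend to $0$. So $\Phi_x$ depends continuously on $x$ in the uniform topology. It is also a uniform limit of diffeomorphisms, obtained by using only finitely many $v$, whose derivatives are bounded by a fixed constant. The same holds for $\Phi_x^{-1}$. Thus $\Psi_x$ are uniformly bi-Lipschitz. Since $\dist(e_0(z),C)\geq 0.04$, on $Q_r(q(z))$ we have $g=0$ and $t<1/2$, so $\Psi_x$ is the identity there. As $\Phi_x$ preserves heights, $E_x\subset\hR^4_+$.

By \eqref{eq:strands}, $O_v\setminus E$ lies in the four strands $B_{vw}\times I_{|v|}$ with $|w|=2$. On these $\Phi_x$ is the identity, both for $x_v=0$ and for $x_v=1$. So the complement of $E_x$ depends only on the image of $x$ in $T^V$. Continuity follows since $[0,1]^V\to T^V$ is a quotient map.
\end{proof}

Next we describe how the slices of $E_x$ change with the height. In contrast to $\phi$, the family $\psi_{\theta,t}$ is periodic in $\theta$. It is the identity if $\theta=0$ or $t\leq 1/2$. For $t\geq 3/4$ it does not depend on $t$, and fixes all four balls pointwise. Set
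$$
\psi^v_{\theta,t}:=e_v\,\psi_{\theta,t}\,e_v^{-1},\qquad h_{v,\theta}:=\psi^v_{\theta,3/4}.
$$
So $h_{v,\theta}$, $\theta\in\S^1$, is a loop of diffeomorphisms, based at the identity and supported in $B_v$. It fixes every ball $B_w$ with $|w|=|v|+2$ pointwise, and in particular fixes $C$. For $x\in T^V$ and $t<1$, let $G_{x,t}$ be the composition of the maps
$$
\psi^v_{x_v,\;1+10^{|v|}(t-1)},\qquad v\in V,
$$
where shorter words act first. All but finitely many of these are the identity, and those of equal length commute. By construction,
\begin{equation}\label{eq:holonomy}
\Phi_x(y,t)=\big(G_{x,t}(y),t\big)\qquad\text{for }y\in C,\ t<1.
\end{equation}

For $m\geq 1$, let $t_m$ be the upper end point of $I_{m-1}$. Then $G^m_x:=G_{x,t_m}$ is the composition of the maps $h_{v,x_v}$ with $|v|<m$. Let $W_m$ be a wedge of $2$-spheres $S_u$, one for each word $u$ of length $m$. There is a map
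$$
\rho_m\colon\R^3\setminus C\to W_m
$$
which sends the complement of the balls $B_u$ to the base point, sends $B_u\setminus C$ to $S_u$, and has degree $1$ on $\partial B_{u0}$. To see this, remove from $B_u$ one point of $C\cap B_{u0}$ and one of $C\cap B_{u1}$, and map the remainder to $S_u$ with degrees $1$ and $-1$ about these points. This map has degree $0$ on $\partial B_u$, so it may be chosen constant there.

\begin{lem}\label{lem:detect}
If $\mu$ can be filled in $\inte(E_x)$, then for some $m$ the map
$$
T^V\times\S^2\;\ni\;(x,z)\longmapsto\rho_m\big(G^m_x(e_0(z))\big)\;\in\;W_m
$$
extends continuously over $T^V\times B^3$.
\end{lem}
\begin{proof}
Let $F\colon T^V\times B^3\to\R^4$ be a filling. Since $g=1$ on $C$, the set $C\times(-\infty,1]$ misses $\inte(E)$. So the image of $F$ misses $C\times\{1\}$, which is fixed by every $\Phi_x$. This image is compact. Hence, for $m$ large, it misses $B_u\times[t_m,1]$ for all words $u$ of length $m$.

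Write $F(x,z)=(y,t)$. If $t<1$, then $G_{x,t}^{-1}(y)\notin C$ by \eqref{eq:holonomy}. So we may send $(x,z)$ to
$$
\rho_m\big(G^m_x\,G_{x,t}^{-1}(y)\big)\quad\text{if }t\leq t_m,
$$
and to the base point if $t\geq t_m$. The two definitions agree when $t=t_m$, because then $y$ lies in none of the balls $B_u$. For $z\in\S^2$ we have $(y,t)=(e_0(z),r/2)$ and $G_{x,t}=\mathrm{id}$. So this is the desired extension.
\end{proof}

To show that no such extension exists we pass to loop spaces. Homology in this section has coefficients in $\Z_2$. Let
$$
P_j:=\R^3\setminus\bigcup_{|w|=j}\inte(B_w),
$$
with base point $b:=(2,0,0)$. Then $P_1\subset P_2\subset\dots\subset\R^3\setminus C$, and each $P_j$ is homotopy equivalent to a wedge of $2$-spheres. By the Bott--Samelson theorem \cite{bott-samelson}, the Pontryagin ring $H_*(\Omega P_j)$ is the free associative algebra on $H_1(\Omega P_j)\cong H_2(P_j)$. Likewise for $W_m$. Let $a_w\in H_1(\Omega P_j)$, $|w|=j$, be the generator which corresponds to $\partial B_w$. The inclusion $P_j\subset P_{j+1}$ induces
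\begin{equation}\label{eq:split}
a_w\longmapsto a_{w0}+a_{w1}.
\end{equation}
For $|v|=j-2$, the diffeomorphisms $h_{v,\theta}$ preserve $P_j$ and fix $b$, so they induce a map $\S^1\times\Omega P_j\to\Omega P_j$. For $\xi\in H_*(\Omega P_j)$, let $\delta_v(\xi)$ be the image of $[\S^1]\times\xi$ under this map. Write $[a,a']:=aa'+a'a$.

\begin{lem}\label{lem:derivation}
$\delta_v$ is a derivation. Furthermore $\delta_v(a_{v00})=[a_{v00},a_{v10}]$, and $\delta_v(a_w)=0$ for $w\neq v00,\,v10$.
\end{lem}
\begin{proof}
Each $h_{v,\theta}$ respects concatenation of loops, $h_{v,0}=\mathrm{id}$, and the diagonal map sends $[\S^1]$ to $[\S^1]\times1+1\times[\S^1]$. So $\delta_v$ is a derivation.

Let $\kappa\colon[0,1]\to P_j$ be a path from $b$ to $\partial B_w$, and let a bar denote reversal of paths. Then $a_w$ is represented by loops $\kappa\cdot\beta_s\cdot\bar\kappa$, $s\in\S^1$, where the loops $\beta_s$ sweep out $\partial B_w$. Since $h_{v,\theta}$ fixes $\partial B_w$, the class $\delta_v(a_w)$ is represented by
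$$
(\theta,s)\longmapsto\ell_\theta\cdot(\kappa\cdot\beta_s\cdot\bar\kappa)\cdot\bar\ell_\theta,\qquad\text{where}\quad\ell_\theta:=(h_{v,\theta}\circ\kappa)\cdot\bar\kappa.
$$
Applying the diagonal formula to $\theta$ again gives $\delta_v(a_w)=[a_w,\ell]$, where $\ell\in H_1(\Omega P_j)$ is the class of $\theta\mapsto\ell_\theta$. The coefficient of $a_u$ in $\ell$ is the degree, modulo $2$, about $o_u$ of the torus swept out by $\ell_\theta$. As $[a_w,a_w]=0$, we may assume that $u\neq w$.

Let $o_u(\theta,t):=\psi^v_{\theta,t}(o_u)$, and consider the map
$$
\S^1\times I_0\times[0,1]\;\ni\;(\theta,t,s)\longmapsto\psi^v_{\theta,t}(\kappa(s))-o_u(\theta,t)\;\in\;\R^3\setminus\{0\},
$$
whose degree on the boundary is $0$. The faces $t=1/2$ and $t=3/4$ together contribute the degree we seek. The face $s=0$ maps into an open half-space, and contributes nothing. On the face $s=1$ we may slide $\kappa(1)$ to $o_w$ within $B_w$. So the coefficient of $a_u$ in $\ell$ is the degree of $o_w(\theta,t)-o_u(\theta,t)$. Only the center $o_{v00}$ moves, and it stays in $B_v$. By the choice of $\gamma$, this degree is odd precisely when $\{w,u\}=\{v00,v10\}$.
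\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:braid}]
By Lemma \ref{lem:family}, it remains to show that $\mu$ cannot be filled. Suppose otherwise, and let $m$ be as in Lemma \ref{lem:detect}. Let $T\subset T^V$ be the finite dimensional torus where $x_v=0$ for $|v|\geq m$. Choose a based map $\nu\colon(\S^2,*)\to(P_1,b)$ which is freely homotopic to $e_0|_{\S^2}$ in $P_1$, and set
$$
f(x,z):=\rho_m\big(G^m_x(\nu(z))\big).
$$
Then $f$ extends over $T\times B^3$, and sends $T\times\{*\}$ to the base point. Contracting $B^3$ to $*$ shows that $f$ is null-homotopic relative to $T\times\{*\}$. So the adjoint map $\hat f\colon T\times\S^1\to\Omega W_m$ is null-homotopic, and $\hat f_*[T\times\S^1]=0$.

On the other hand, $G^m_x$ is the composition of the maps $h_{v,x_v}$, one for each coordinate of $T$. Hence
$$
\hat f_*[T\times\S^1]=(\Omega\rho_m)_*(R_{m+1}),
$$
where $R_1:=a_0$, and $R_{j+1}\in H_*(\Omega P_{j+1})$ is obtained from $R_j$ by applying \eqref{eq:split}, and then each $\delta_v$ with $|v|=j-1$ once.

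We claim that $R_j$ is a nonzero polynomial, every monomial of which is a product of the generators $a_{v0}$, $|v|=j-1$, each taken exactly once. This holds for $j=1$. If it holds for $j$, then \eqref{eq:split} replaces each factor $a_{v0}$ by $a_{v00}+a_{v01}$. By Lemma \ref{lem:derivation}, $\delta_v$ changes this factor to $[a_{v00},a_{v10}]$. It annihilates all the other factors, whether or not they have already been changed, since they involve neither $a_{v00}$ nor $a_{v10}$. So $R_{j+1}$ results from $R_j$ by the substitution
$$
a_{v0}\longmapsto a_{v00}a_{v10}+a_{v10}a_{v00}.
$$
Distinct monomials expand into disjoint sets of monomials, which proves the claim.

Finally, $\Omega\rho_m$ sends the classes $a_{u0}$, $|u|=m$, to the free generators of $H_*(\Omega W_m)$. So $(\Omega\rho_m)_*(R_{m+1})\neq0$, which is a contradiction.
\end{proof}

\section{Nested Tubes}\label{sec:tubes}

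In the last section the spheres could not be filled in the interiors of the domains. To prove Theorem \ref{thm:selection} we need the following stronger phenomenon:

\begin{prop}\label{prop:tubes}
There are a compact metric space $X$, a continuous family $D_x\in\D(\R^{22})$, $x\in X$, and a continuous map $\mu\colon X\times\S^5\to\R^{22}$ with $\mu(x,z)\in\inte(D_x)$, such that $\mu$ cannot be filled in $D_x$.
\end{prop}

This implies Theorem \ref{thm:selection} as follows. Suppose that $c$ is a selection on $\D(\R^{23})$. By compactness, the domains $D_x\times[0,1]\subset\R^{23}_+$ and the map $q:=(\mu,0)$ satisfy \eqref{eq:flat} for some $r>0$. Choose $\sigma$ so that $\sigma(\infty)\neq c(B^{23})$. By Proposition \ref{prop:blowup}(ii), $q$ can be filled in $D_x\times[0,1]$. Projecting to $D_x$ contradicts Proposition \ref{prop:tubes}. The case $n>23$ follows by taking products with $B^{n-23}$.

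The main idea is to factor a family of maps between spheres, which is essential in $K$-theory, through an increasing sequence of tubes and then through a decreasing one. For each value of the parameter, all inclusions in both sequences will be trivial. First we construct the parameter space. Let $\RP$ be the real projective plane.

\begin{lem}\label{lem:K}
There is a continuous family of null-homotopic based maps $g_u\colon\S^4\to\S^4$, $u\in\RP$, with the following property. Let $X$ be the compact space of sequences
$$
x=(p_0;\,u_1,w_1,p_1;\,u_2,w_2,p_2;\,\dots),\qquad u_j,w_j\in\RP,\quad p_j\in\S^4,
$$
such that $p_{j-1}=g_{u_j}g_{w_j}(p_j)$ for all $j\geq1$. Then the map
$$
\Theta\colon X\times\S^5\to\S^4\wedge\S^5=\S^9,\qquad\Theta(x,z):=p_0\wedge z,
$$
does not extend continuously over $X\times B^6$.
\end{lem}
\begin{proof}
We use complex $K$-theory. The group $\widetilde K(\RP)=\Z_2$ is generated by $\xi:=\mathcal L-1$, where $\mathcal L$ is the nontrivial complex line bundle. The transfer of the double cover $\S^2\to\RP$ defines a stable cohomotopy class of $\RP$, whose image in $K(\RP)$ is the permutation bundle $1+\mathcal L$ \cite{kahn-priddy}. Subtracting $2$, we obtain a reduced class with image $\xi$. By Freudenthal's theorem, it is represented by a map $g\colon\RP\wedge\S^4\to\S^4$. Thus $g^*\beta=\xi\otimes\beta$, where $\beta$ generates $\widetilde K(\S^4)$. Set $g_u(p):=g(u\wedge p)$. These maps are null-homotopic since $\RP$ is connected.

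For any based finite complex $Y$, the cofibration $\S^1\xrightarrow{2}\S^1\to\RP$ and Bott periodicity show that multiplication by $\xi$ embeds $\widetilde K(Y)/2\widetilde K(Y)$ in $\widetilde K(\RP\wedge Y)$. The latter group is annihilated by $2$ \cite{araki-toda}, because twice the identity of $\RP$ stably factors through the Hopf map, which acts trivially on complex $K$-theory. It follows by induction on $k$ that $\xi^{\otimes k}\otimes\beta$ is not divisible by $2$ in $\widetilde K(\RP^{\wedge k}\wedge\S^4)$. In particular it is nonzero, and remains so in $K(\RP^k\times\S^4)$, where $\RP^k$ is the $k$-fold product.

Now $X$ is the inverse limit of the spaces $\RP^{2j}\times\S^4$, with coordinates $u_1,w_1,\dots,u_j,w_j,p_j$. On the $j$th space, $p_0^*\beta=\xi^{\otimes 2j}\otimes\beta\neq0$. Since $K$-theory takes inverse limits of compact spaces to direct limits, $p_0^*\beta\neq0$ in $K(X)$. So $\Theta$ pulls the generator of $K^1(\S^9)$ back to a nonzero class, namely the product of $p_0^*\beta$ with the generator of $K^1(\S^5)$. If $\Theta$ extended over $X\times B^6$, it would be homotopic to $(x,z)\mapsto\Theta(x,*)$, which is constant.
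\end{proof}

Next we realize these maps by embeddings. For $k=4$, $8$, let $M_k$ be a closed tubular neighborhood of $\S^k$ in $\R^{20}$, with projection $\pi\colon M_k\to\S^k$. Consider a continuous family of smooth embeddings $e_y\colon M_k\to\inte(M_l)$, where $y$ ranges over a finite complex $Y$. Its \emph{core} is the map $Y\times\S^k\to\S^l$ given by $\pi(e_y(z))$. The family is \emph{untwisted} if the derivative $Y\times\S^k\to GL(20,\R)$ is homotopic to the constant map with value the identity. Compositions of untwisted families are untwisted, and their cores compose up to homotopy.

\begin{lem}\label{lem:embed}
Suppose that $2k+\dim(Y)\leq18$. Then every map $Y\times\S^k\to\S^l$ is homotopic to the core of an untwisted family. Any two untwisted families with homotopic cores differ by composition with a continuous family of diffeomorphisms of $M_l$.
\end{lem}
\begin{proof}
By the Smale--Hirsch theorem \cite{eliashberg-mishachev}, restricting an immersion and its derivative to $\S^k$ gives a weak homotopy equivalence from the space of immersions $M_k\to\inte(M_l)$ to the space of maps $\S^k\to\inte(M_l)\times GL(20,\R)$. So the desired family exists as a family of immersions, and is unique up to regular homotopy. Since $2k+\dim(Y\times[0,1])<20$, by general position we may assume that these immersions, including those in the regular homotopy, are injective on $\S^k$. Then they are embeddings near $\S^k$, and we may shrink $M_k$ into that neighborhood. So the family exists and is unique up to isotopy. The isotopy extension theorem with parameters \cite{palais60} completes the proof.
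\end{proof}

Identify $\S^8$ with $\S^4\wedge\S^4$. By Lemma \ref{lem:embed}, there are untwisted families
$$
\alpha_u\colon M_4\to M_4,\qquad\alpha'_w\colon M_8\to M_8,\qquad\varphi_p\colon M_4\to M_8,
$$
for $u,w\in\RP$ and $p\in\S^4$, whose cores are homotopic to $g_u$, $g_w\wedge\mathrm{id}$, and $z\mapsto p\wedge z$ respectively.

\begin{lem}\label{lem:sandwich}
There are sets $U_x\subset Z_x\subset\inte(M_8)$, $x\in X$, such that:
\begin{enumerate}
\item[(i)] $U_x$ is homeomorphic to $\R^{20}$ and contains $\varphi_{p_0}(\S^4)$.
\item[(ii)] $Z_x$ is the intersection of a sequence of smooth balls, each of which lies in the interior of the previous one.
\item[(iii)] In $X\times\R^{20}$, the set $\{(x,p)\mid p\in U_x\}$ is open and $\{(x,p)\mid p\in Z_x\}$ is closed.
\end{enumerate}
\end{lem}
\begin{proof}
Each individual embedding $\alpha_u$ or $\alpha'_w$ has a null-homotopic core. So, by Lemma \ref{lem:embed} with $Y$ a point, it differs from a small homothety by a diffeomorphism. Hence its image lies in the interior of a smooth ball in $\inte(M_4)$ or $\inte(M_8)$ respectively.

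Consider the families $\alpha'_w\varphi_p\alpha_u$ and $\varphi_{g_ug_w(p)}$, parametrized by $\RP\times\RP\times\S^4$. Up to homotopy their cores are
$$
z\longmapsto(\mathrm{id}\wedge g_u)\big(g_w(p)\wedge z\big)\qquad\text{and}\qquad z\longmapsto(g_u\wedge\mathrm{id})\big(g_w(p)\wedge z\big).
$$
These are homotopic as families, since $\mathrm{id}\wedge g_u$ and $g_u\wedge\mathrm{id}$ are conjugate by the flip of $\S^4\wedge\S^4$, which is homotopic to the identity. By Lemma \ref{lem:embed}, we may compose $\alpha'_w$ with diffeomorphisms of $M_8$ to obtain a continuous family of embeddings $f_{u,w,p}\colon M_8\to\inte(M_8)$ such that
$$
f_{u,w,p}\,\varphi_p\,\alpha_u=\varphi_{g_ug_w(p)}.
$$
For $x\in X$, let $f_j:=f_{u_j,w_j,p_j}$. Then $f_j\varphi_{p_j}\alpha_{u_j}=\varphi_{p_{j-1}}$. For $j\geq0$ set
$$
N_j:=f_1\cdots f_j\,\varphi_{p_j}(M_4),\qquad Y_j:=f_1\cdots f_j(M_8).
$$
By the first paragraph, $N_{j-1}$ lies in the interior of a ball in $\inte(N_j)$, and $Y_j$ lies in the interior of a ball in $\inte(Y_{j-1})$. Furthermore $N_j\subset Y_j$. So
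$$
U_x:=\bigcup_j\inte(N_j)\;\subset\;Z_x:=\bigcap_jY_j.
$$
An increasing union of open cells is an open cell \cite{brown61}, which gives (i). The remaining claims are immediate, since the embeddings depend continuously on $x$.
\end{proof}

Now we assemble these sets into Jordan domains. By Lemma \ref{lem:sandwich}(iii), there are continuous functions
$$
a\colon X\times\R^{20}\to[2,\infty],\qquad b\colon X\times\R^{20}\to[-1,\infty],
$$
such that $a(x,p)<\infty$ exactly when $p\in U_x$, $b(x,p)=\infty$ exactly when $p\in Z_x$, and $b(x,p)=-1$ for $p\notin M_8$. Let $\Delta\subset\R^{20}$ be a round ball, centered at the origin, which contains $M_8$ in its interior. Define closed subsets of $\R^{20}\times\R$ by
\begin{gather*}
T^0:=\Delta\times[-2,\infty),\qquad T^1_x:=\{(p,\tau)\mid\tau\geq a(x,p)\},\\
T^2_x:=\{(p,\tau)\mid p\in\Delta,\ -2\leq\tau\leq b(x,p)\}.
\end{gather*}
Since $U_x$ is open and lies in $Z_x$, the set $T^1_x$ lies in the interiors of both $T^0$ and $T^2_x$. Write points of $\R^{22}$ as $(p,\tau,s)$, and set
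$$
E_x:=\big(T^0\times[0,1]\big)\cup\big(T^1_x\times[1,2]\big)\cup\big(T^2_x\times[2,3]\big)\cup\{\infty\}\;\subset\;\S^{22}.
$$

\begin{lem}\label{lem:disks}
$E_x$ is a Jordan domain, and $x\mapsto E_x$ is continuous.
\end{lem}
\begin{proof}
Clearly $T^0$ is homeomorphic to $\R^{21}_+$, and so is $T^1_x\cong U_x\times[0,\infty)$. Rescaling $\tau$ identifies $T^2_x$ with $(\Delta\times[0,1])\setminus(Z_x\times\{1\})$. By Lemma \ref{lem:sandwich}(ii), $Z_x\times\{1\}$ is the intersection of a nested sequence of half-ball neighborhoods in $\Delta\times[0,1]$. So it can be shrunk to a boundary point as in \cite{brown60}, and $T^2_x\cong\R^{21}_+$ as well. Thus each of the three pieces of $E_x$, together with $\infty$, is a $22$-disk.

We glue these successively along the $21$-disks $(T^1_x\times\{s\})\cup\{\infty\}$, $s=1,2$. Each of these lies in the boundary spheres of the two disks being glued, and its own boundary is locally flat in those spheres except possibly at $\infty$. By Cantrell's theorem \cite{cantrell}, an $(m-1)$-sphere in $\S^m$, $m\geq4$, which is locally flat except at one point bounds a disk on each side. So both gluings are along standard hemispheres, and $E_x$ is a disk with $\infty\in\partial E_x$.

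To prove continuity, fix $x$, a large number $\tau_0$, and $0<\epsilon<1$. Choose a homeomorphism $e\colon\hR^{22}_+\to E_x$ with $e(\infty)=\infty$ such that $e(Q_1)$ contains $E_x\cap\{\tau\leq\tau_0+1\}$. Choose $\tau_1$ so that $e(Q_2)\subset\{\tau<\tau_1-3\}$. For $x'\in X$, let
\begin{align*}
\delta_a(p)&:=\min\{a(x',p),\tau_1\}-\min\{a(x,p),\tau_1\},\\
\delta_b(p)&:=\min\{b(x',p),\tau_1\}-\min\{b(x,p),\tau_1\}.
\end{align*}
If $x'$ is close to $x$ then, by compactness, $|\delta_a|,|\delta_b|<\epsilon$, $\delta_a$ vanishes outside $U_x$, and $\delta_b$ vanishes on $Z_x\supset U_x$. So at each $p$ at most one of them is nonzero. Consider the homeomorphism
$$
\kappa(p,\tau,s):=\Big(p,\;\tau+\big(\delta_a(p)+\delta_b(p)\big)\,\omega(\tau),\;s\Big),
$$
where $\omega$ vanishes for $\tau\leq-2$, equals $1$ for $\tau\geq-1$, and is linear in between. It preserves $T^0\times[0,1]$, and moves the graphs of $a(x,\cdot)$ and $b(x,\cdot)$ to those of $a(x',\cdot)$ and $b(x',\cdot)$ in the region $\{\tau<\tau_1-1\}$. Hence $\kappa(E_x)$ and $E_{x'}$ agree in that region.

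So Lemma \ref{lem:extend} applies to $\kappa\circ e\colon Q_2\to E_{x'}$, and yields a homeomorphism $e'\colon\hR^{22}_+\to E_{x'}$ with $|e'-e|<\epsilon$ on $Q_1$. Since $e'(Q_1)$ contains $E_{x'}\cap\{\tau\leq\tau_0\}$, outside $Q_1$ both $e$ and $e'$ take values in $\{\tau>\tau_0\}\cup\{\infty\}$. This set has small diameter in $\S^{22}$ when $\tau_0$ is large, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tubes}]
All the domains $E_x$ miss a fixed round ball. An inversion in that ball carries them to a continuous family $D_x\in\D(\R^{22})$. So it suffices to construct $\mu$ for $E_x$.

Choose $\tau_*$ larger than $a(x,\varphi_{p_0}(z))$ for all $x\in X$ and $z\in\S^4$. Let $\eta\colon[0,1]\to\R^2$ be the polygonal path in the $(\tau,s)$-plane with successive vertices $(-3/2,5/2)$, $(\tau_*,5/2)$, and $(\tau_*,1/2)$. Identify $\S^5$ with $\partial(B^5\times[0,1])$, and write its points as $(\varrho z,\lambda)$, where $z\in\S^4$ and $\varrho,\lambda\in[0,1]$. Set
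$$
\mu\big(x,(\varrho z,\lambda)\big):=\big(\varrho\,\varphi_{p_0}(z),\,\eta(\lambda)\big).
$$
The faces $\lambda=0$ and $\lambda=1$ map into the interiors of $T^2_x\times[2,3]$ and $T^0\times[0,1]$ respectively. The face $\varrho=1$ maps into $\inte(E_x)$ as well, since $\varphi_{p_0}(z)\in U_x$ and $(\varphi_{p_0}(z),\tau_*)\in\inte(T^1_x)$.

Next note that a point $(p,\tau,s)\in E_x$ with $0\leq\tau\leq1$ satisfies either $s\leq1$ or $s\geq2$, because $a\geq2$. In the latter case $b(x,p)\geq0$, so $p\in M_8$. Hence we obtain a continuous map $\Lambda\colon\bigcup_xE_x\to\S^8\wedge\S^1=\S^9$ by setting
$$
\Lambda(p,\tau,s):=\pi(p)\wedge\tau\qquad\text{if }0\leq\tau\leq1\text{ and }s\geq2,
$$
and sending all other points, including $\infty$, to the base point. The path $\eta$ crosses the region $\{0\leq\tau\leq1,\ s\geq2\}$ exactly once. So $\Lambda\circ\mu$ is homotopic to the suspension, in the variable $z$, of $(x,z)\mapsto\pi(\varphi_{p_0}(z))$. By the choice of $\varphi$, it is therefore homotopic to $\Theta$. If $\mu$ could be filled in $E_x$, then $\Theta$ would extend over $X\times B^6$, contrary to Lemma \ref{lem:K}.
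\end{proof}

\section{Low Dimensions}\label{sec:low}

For $n=1$ the midpoint is a center, and the case $n=2$ is covered by \cite{BG23}. So the proof of Theorem \ref{thm:center} will be complete once we show:

\begin{prop}\label{prop:three}
$\D(\R^3)$ admits a center.
\end{prop}

For a nonempty set $U\subset\D(\R^3)$, let $O(U)$ be the interior of $\bigcap_{D\in U}D$. This set grows as $U$ shrinks. The property which distinguishes dimension $3$ is:

\begin{lem}\label{lem:aspherical}
Every component of $O(U)$ is aspherical.
\end{lem}
\begin{proof}
The sets $\S^3\setminus D$ are connected and contain $\infty$. The closure of their union, over $D\in U$, is $\S^3\setminus O(U)$, which is therefore a continuum. By the sphere theorem, each component of the complement of a continuum in $\S^3$ is aspherical \cite[Sec.~26]{papa}.
\end{proof}

Let $\V=\{V_i\}$ be a locally finite open cover of $\D(\R^3)$, and $N$ be its nerve. For a simplex $\tau$ of $N$, set $V_\tau:=\bigcap_{i\in\tau}V_i$. We say that a continuous map $f\colon N^{(k)}\to\R^3$ on the $k$-skeleton is \emph{admissible} if $f(\tau)\subset O(V_\tau)$ for all simplices $\tau$ of $N^{(k)}$.

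\begin{lem}\label{lem:skeleton}
For each $k$ there is a cover $\V$ with an admissible map on $N^{(k)}$.
\end{lem}
\begin{proof}
For $k=0$, choose $\V$ so fine that each $O(V_i)$ is nonempty. Suppose that $\V$ and $f$ are given for $k$. Let $\{W_i\}$ be an open cover with $\ol{W_i}\subset V_i$. For $D\in\D(\R^3)$, let $\sigma(D)$ be the simplex of $N$ spanned by those $i$ with $D\in\ol{W_i}$. Then $f$ maps the $k$-skeleton of $\sigma(D)$ into $\inte(D)$, and hence into a disk $Z(D)\subset\inte(D)$. Choose an open neighborhood $U(D)$ of $D$ so small that $Z(D)\subset O(U(D))$, and $\sigma(D')\subset\sigma(D)$ for all $D'\in U(D)$.

Let $\V'=\{V'_j\}$ be a locally finite open cover which refines both $\{U(D)\}$ and $\{W_i\}$, say $V'_j\subset W_{i(j)}$. Then $j\mapsto i(j)$ defines a simplicial map $\iota$ between the nerves, and $f\circ\iota$ is admissible on the $k$-skeleton. Let $\tau$ be a $(k+1)$-simplex in the nerve of $\V'$. Choose $D$ with $V'_\tau\subset U(D)$, and pick $D'\in V'_\tau$. Then $\iota(\tau)\subset\sigma(D')\subset\sigma(D)$. So $f\circ\iota$ maps $\partial\tau$ into the disk $Z(D)\subset O(V'_\tau)$, and we may extend it over $\tau$ within that disk.
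\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}]
Let $\V$ and $f$ be given by Lemma \ref{lem:skeleton} for $k=2$. We extend $f$ to an admissible map on all of $N$, one skeleton at a time, without changing $\V$. If $\dim(\tau)\geq3$, then $f$ maps $\partial\tau$, a sphere of dimension at least $2$, into $O(V_\tau)$. By Lemma \ref{lem:aspherical}, it extends over $\tau$ within $O(V_\tau)$.

A partition of unity subordinate to $\V$ defines a continuous map $\zeta\colon\D(\R^3)\to N$ such that each $\zeta(D)$ lies in a simplex $\tau$ with $D\in V_\tau$. Then $f(\zeta(D))\in O(V_\tau)\subset\inte(D)$. So $f\circ\zeta$ is a center.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alexander} J.~W. Alexander, \emph{An example of a simply connected surface bounding a region which is not simply connected}, Proc. Nat. Acad. Sci. U.S.A. \textbf{10} (1924), 8--10.

\bibitem{araki-toda} S.~Araki and H.~Toda, \emph{Multiplicative structures in mod $q$ cohomology theories. I}, Osaka J. Math. \textbf{2} (1965), 71--115.

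\bibitem{BG20} I.~Belegradek and M.~Ghomi, \emph{Centers of disks in Riemannian manifolds}, Pacific J. Math. \textbf{304} (2020), 401--418; arXiv:1706.08135.

\bibitem{BG23} I.~Belegradek and M.~Ghomi, \emph{Point selections from Jordan domains in Riemannian surfaces}, arXiv:2308.03697.

\bibitem{bott-samelson} R.~Bott and H.~Samelson, \emph{On the Pontryagin product in spaces of paths}, Comment. Math. Helv. \textbf{27} (1953), 320--337.

\bibitem{BCS} N.~Brodsky, A.~Chigogidze, and E.~V. \v{S}\v{c}epin, \emph{Sections of Serre fibrations with low-dimensional fibers}, arXiv:math/0208192.

\bibitem{brown60} M.~Brown, \emph{A proof of the generalized Schoenflies theorem}, Bull. Amer. Math. Soc. \textbf{66} (1960), 74--76.

\bibitem{brown61} M.~Brown, \emph{The monotone union of open $n$-cells is an open $n$-cell}, Proc. Amer. Math. Soc. \textbf{12} (1961), 812--814.

\bibitem{budney-gabai} R.~Budney and D.~Gabai, \emph{Knotted $3$-balls in $S^4$}, arXiv:1912.09029.

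\bibitem{cantrell} J.~C. Cantrell, \emph{Almost locally flat embeddings of $S^{n-1}$ in $S^n$}, Bull. Amer. Math. Soc. \textbf{69} (1963), 716--718.

\bibitem{cohen-gitler} F.~R. Cohen and S.~Gitler, \emph{On loop spaces of configuration spaces}, Trans. Amer. Math. Soc. \textbf{354} (2002), 1705--1748.

\bibitem{eliashberg-mishachev} Y.~Eliashberg and N.~Mishachev, \emph{Introduction to the $h$-principle}, Grad. Stud. Math. \textbf{48}, Amer. Math. Soc., 2002.

\bibitem{kahn} D.~S. Kahn, \emph{An example in \v{C}ech cohomology}, Proc. Amer. Math. Soc. \textbf{16} (1965), 584.

\bibitem{kahn-priddy} D.~S. Kahn and S.~B. Priddy, \emph{Applications of the transfer to stable homotopy theory}, Bull. Amer. Math. Soc. \textbf{78} (1972), 981--987.

\bibitem{michael} E.~Michael, \emph{Continuous selections. II}, Ann. of Math. (2) \textbf{64} (1956), 562--580.

\bibitem{palais60} R.~S. Palais, \emph{Local triviality of the restriction map for embeddings}, Comment. Math. Helv. \textbf{34} (1960), 305--312.

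\bibitem{palais66} R.~S. Palais, \emph{Homotopy theory of infinite dimensional manifolds}, Topology \textbf{5} (1966), 1--16.

\bibitem{papa} C.~D. Papakyriakopoulos, \emph{On Dehn's lemma and the asphericity of knots}, Ann. of Math. (2) \textbf{66} (1957), 1--26.

\bibitem{pixley74} C.~P. Pixley, \emph{An example concerning continuous selections of infinite-dimensional spaces}, Proc. Amer. Math. Soc. \textbf{43} (1974), 237--244.

\bibitem{pixley76} C.~P. Pixley, \emph{Continuously choosing a retraction of a separable metric space onto each of its arcs}, Illinois J. Math. \textbf{20} (1976).

\bibitem{taylor} J.~L. Taylor, \emph{A counterexample in shape theory}, Bull. Amer. Math. Soc. \textbf{81} (1975), 629--632.

\bibitem{uspenskij} V.~V. Uspenskij, \emph{A selection theorem for $C$-spaces}, Topology Appl. \textbf{85} (1998), 351--374.

\bibitem{whitney} H.~Whitney, \emph{Regular families of curves}, Ann. of Math. (2) \textbf{34} (1933), 244--270.

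\end{thebibliography}

\end{document}
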